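\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Lifting orthogonal units to endotrivial complexes with spheres and graphs}
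\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and a field $k$ of characteristic $p>0$, the Euler characteristic defines a homomorphism $\Lambda$ from the group of endotrivial complexes to the orthogonal unit group of the trivial source ring. We give short proofs of the theorems of Mazza and Miller on the surjectivity of $\Lambda$, without using the classification of endotrivial complexes. Over $\F_2$, representation spheres show that $\Lambda$ is surjective for every finite group, which answers their question. For $p$ odd, the chain complex of a complete graph settles the case of cyclic Sylow $p$-subgroups, and one explicit unit for a group of order $2p^2$ gives non-surjectivity in every $p$-rank at least two.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a field $k$ of characteristic $p$, and a finite group $G$. A \textit{$p$-permutation module} is a direct summand of a finitely generated permutation $kG$-module. A bounded complex $C$ of such modules is \textit{endotrivial} if $C^*\otimes_k C$ is homotopy equivalent to $k[0]$. The homotopy types of endotrivial complexes form a group $\calE_k(G)$, which Miller introduced in \cite{M24} and determined in \cite{M25}.

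The split Grothendieck ring of $p$-permutation modules is the \textit{trivial source ring} $T(kG)$. Its \textit{orthogonal units}, the elements $u$ with $uu^*=1$, form a group $O(T(kG))$, which was described by Boltje and Carman \cite{BC23}. The two groups are linked by the \textit{Lefschetz homomorphism}
\[\Lambda:\calE_k(G)\to O(T(kG)),\qquad C\mapsto\sum_i(-1)^i[C_i].\]
Mazza and Miller \cite{MM25} give two main theorems on the surjectivity of $\Lambda$, one for $p=2$ and one for $p$ odd. We prove both by direct constructions.

Their first theorem says that $\Lambda$ is surjective over $\F_2$ if a Sylow $2$-subgroup is dihedral or its normalizer controls fusion, and they ask whether any hypothesis is needed. Section \ref{sec:two} shows that none is.

\begin{theorem*}
For every finite group $G$, the map $\Lambda:\calE_{\F_2}(G)\to O(T(\F_2G))$ is surjective.
\end{theorem*}

Their second theorem, stated in \cite{MM25} for $k\subseteq\overline{\F}_p$, is proved in Section \ref{sec:odd}.

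\begin{theorem*}
Suppose that $k$ has odd characteristic $p$. Then $\Lambda$ is surjective for all $p$-nilpotent groups and for all groups with cyclic Sylow $p$-subgroups. For each $n\geq2$, it fails to be surjective for some group whose Sylow $p$-subgroup is elementary abelian of rank $n$.
\end{theorem*}

The only earlier treatment we know of is \cite{MM25}. It obtains its complexes from the classification in \cite{M25}, which in turn draws on the theory of the Dade group and of Borel--Smith functions. It also uses the full structure theorem of \cite{BC23}, Galois descent for complexes, Tornehave's theorem on Burnside rings, the list of fusion systems on dihedral groups, and Swan's computation of cohomological periods. We assume none of these. Our inputs are three classical properties of $p$-permutation modules, stated below as (B1)--(B3), and textbook facts about finite groups and their cohomology.

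Three ideas replace that machinery. For $p=2$, restricting to a Sylow subgroup and inducing back is an injective operation on a finite set of parity functions, and is therefore surjective. For cyclic Sylow subgroups, the required complexes can be written down over $G$ itself, using the complete graphs on the sets $G/P$. For non-surjectivity, a product of traces separates one explicit unit from the image of $\Lambda$. This last argument also avoids a gap in the example of \cite{MM25}; see Remark \ref{rmk:gap}.

The first idea extends the averaging over $N_G(S)$ used in \cite{MM25}. It is an elementary substitute for the characteristic idempotent argument of Reeh and Yal\c{c}\i n \cite[Proposition 2.6]{RY18}. The preparatory results of Sections \ref{sec:prelim} and \ref{sec:units} and Lemma \ref{lem:tornehave} are known. We credit them where they occur, and include proofs so that the whole argument is visible. Section \ref{sec:kernel}, which the two theorems do not need, recovers the two kernel computations of \cite{MM25}.

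\section{Preliminaries on endotrivial complexes}\label{sec:prelim}

We write $s_p(G)$ for the set of $p$-subgroups of $G$, and $S$ for a Sylow $p$-subgroup. A \textit{complex} is a bounded complex of $p$-permutation modules. For $\omega\in\Hom(G,k^\times)$, the corresponding one-dimensional module is $k_\omega$.

For $P\in s_p(G)$, the \textit{Brauer construction} $M(P)=M^P/\sum_{Q<P}\tr_Q^P(M^Q)$ takes $p$-permutation $kG$-modules to $p$-permutation $k[N_G(P)/P]$-modules. We use the following standard facts \cite[Section 5.8 and Propositions 5.10.3, 5.10.7]{L18}.

\begin{itemize}
\item[(B1)] The Brauer construction commutes with tensor products, duals and extension of scalars. If $X$ is a $P$-stable basis of $M$, then $X^P$ gives a basis of $M(P)$, and the sums over the other $P$-orbits map to zero. If $P\trianglelefteq Q$, then $M(Q)\cong M(P)(Q/P)$ as modules for $N_G(P)\cap N_G(Q)$.
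\item[(B2)] Let $U$ be an indecomposable $p$-permutation module. Then $U(P)\neq0$ if and only if $P$ lies in a vertex of $U$. If $P$ is a vertex of $U$, then a map $f$ from $U$ to a $p$-permutation module is split injective whenever $f(P)$ is injective.
\end{itemize}

Call a complex \textit{reduced} if it has no nonzero contractible direct summand. Every complex is homotopy equivalent to a reduced one. The following argument goes back to Bouc \cite{Bo98}.

\begin{lemma}\label{lem:reduced}
Let $C$ be a reduced complex, let $n\in\Z$, and let $\calX$ be $s_p(G)$ or $s_p(G)\setminus\{1\}$. If $H_i(C(P))=0$ for all $i>n$ and $P\in\calX$, then $C_i(P)=0$ for all $i>n$ and $P\in\calX$. The same holds with $i<n$ in place of $i>n$.
\end{lemma}

\begin{proof}
Suppose not. Choose $P\in\calX$ maximal such that $C_i(P)\neq0$ for some $i>n$, and then take the largest such $i$. By (B2), $C_i$ has an indecomposable summand $U$ with vertex $P$. The differential $d_i(P)$ is injective, because $C_{i+1}(P)$ and $H_i(C(P))$ vanish. So $d_i|_U$ has a retraction $r$, by (B2). The maps $rd_i$ and $r$ split the contractible subcomplex $U\to d_i(U)$ off $C$, a contradiction. The statement for $i<n$ follows by duality.
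\end{proof}

If $C$ is endotrivial, then by the K\"unneth formula each $C(P)$ has one-dimensional total homology. As in \cite{M24}, its degree is the \textit{h-mark} $h_C(P)$, and $\calH_C(P):N_G(P)\to k^\times$ is the character it affords. Under tensor products, h-marks add and these characters multiply. Parts (a) and (b) below are from \cite{M24}, and (c) is a special case of the results of \cite{M25}.

\begin{prop}\label{prop:complexes}
Let $C$ be a complex.
\begin{enumerate}
\item If $C(P)$ has one-dimensional total homology for all $P\leq S$, then $C$ is endotrivial.
\item If $C$ is endotrivial and $h_C=0$, then $C\simeq k_\omega[0]$ for some $\omega$.
\item If $G$ has a subgroup $E\cong(\Z/p)^2$, then in (b) it suffices that $h_C(P)=0$ for all $P\neq1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The evaluation map $C^*\otimes_kC\to k[0]$ becomes a quasi-isomorphism under every Brauer construction. Its cone is therefore contractible, by Lemma \ref{lem:reduced}.

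(b) Take $C$ reduced. By Lemma \ref{lem:reduced}, it is concentrated in degree $0$.

(c) Take $C$ reduced and put $h=h_C(1)$. For $P\neq1$, Lemma \ref{lem:reduced} gives $C_i(P)=0$ for $i\neq0$, and so $\dim C_0(P)=1$. Hence, over $E$, the module $C_0$ is the sum of $k$ and a free module, and all other terms are free. Since $C$ is quasi-isomorphic to $k[h]$ over $E$, Tate hypercohomology gives
\[\hat H^n(E,k)\cong\hat H^n(E,C)\cong\hat H^{n+h}(E,k)\qquad\text{for all }n\in\Z.\]
But $\dim\hat H^n(E,k)=n+1$ for $n\geq0$. So $h=0$, and (b) applies.
\end{proof}

\section{Orthogonal units of the trivial source ring}\label{sec:units}

Let $\calO$ be a complete discrete valuation ring of characteristic $0$ with residue field $\overline k$, containing the $|G|$-th roots of unity. For a $p$-permutation module $M$, the module $\overline k\otimes_kM(P)$ lifts uniquely to a $p$-permutation lattice over $\calO$. Let $\chi_{M,P}$ be the character of this lift, viewed on $N_G(P)$, and extend the notation linearly to $T(kG)$.

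\begin{itemize}
\item[(B3)] The map $u\mapsto(\chi_{u,P})_{P\in s_p(G)}$ is an injective ring homomorphism, compatible with duality and with conjugation in $G$. If $x\in N_G(P)$ has $p$-part $x_p$, then
\[\chi_{u,P}(x)=\chi_{u,P\langle x_p\rangle}(x).\]
\end{itemize}

This is classical; see \cite[Section 5.5]{Be91}, and note that $T(kG)$ embeds in $T(\overline kG)$ by the Noether--Deuring theorem. In this form it is the easy half of \cite[Theorem A]{BC23}. We do not need the other half, which says that every such tuple comes from $T(kG)$.

Now let $u$ be an orthogonal unit. Then $\chi_{u,P}(x)\chi_{u,P}(x^{-1})=1$ for all $x$, so the virtual character $\chi_{u,P}$ has norm $1$ and degree $\pm1$. Thus $\chi_{u,P}=\epsilon_u(P)\lambda_{u,P}$, where $\epsilon_u(P)=\dim u(P)=\pm1$ and $\lambda_{u,P}$ is a linear character. Let $\varphi_{u,P}$ be the reduction of $\lambda_{u,P}$ to $\overline k$. Then
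\begin{equation}\label{eq:trace}
\tr(x\mid u(P))=\epsilon_u(P)\varphi_{u,P}(x)\qquad(x\in N_G(P)),
\end{equation}
so $\varphi_{u,P}\in\Hom(N_G(P),k^\times)$. Like every homomorphism to $k^\times$, it is trivial on $p$-elements. For $u=\Lambda(C)$, computing dimensions and traces on homology gives
\[\epsilon_u(P)=(-1)^{h_C(P)},\qquad\varphi_{u,P}=\calH_C(P).\]
The next statement is contained in \cite{BC23}.

\begin{prop}\label{prop:units}
Let $u\in O(T(kG))$.
\begin{enumerate}
\item The pairs $(\epsilon_u(P),\varphi_{u,P})$, for $P\leq S$, are multiplicative in $u$ and determine $u$.
\item For $P\leq S$, the map $x\mapsto\epsilon_u(P)\epsilon_u(P\langle x\rangle)$ is a homomorphism $N_S(P)\to\{\pm1\}$.
\item If $p$ is odd, then $\epsilon_u$ is constant, and $\varphi_{u,P}$ agrees with $\varphi_{u,1}$ on $C_G(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a $p$-element $x\in N_G(P)$, (B3) reads $\lambda_{u,P}(x)=\epsilon_u(P)\epsilon_u(P\langle x\rangle)$. This proves (b). It also proves (a), since $\varphi_{u,P}$ determines $\lambda_{u,P}$ on $p'$-elements.

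For (c), let $P\neq1$ and write $P=Q\langle y\rangle$ with $Q$ of index $p$. The sign $\epsilon_u(Q)\epsilon_u(P)=\lambda_{u,Q}(y)$ has odd order, so it is $1$. If $x\in C_G(P)$ is a $p'$-element, then (B3) gives $\chi_{u,Q}(xy)=\chi_{u,P}(xy)$, whence $\varphi_{u,Q}(x)=\varphi_{u,P}(x)$. Now induct on $|P|$.
\end{proof}

\section{Surjectivity of the Lefschetz homomorphism: the prime $2$}\label{sec:two}

For a real representation $V$, let $d_V(P)\in\F_2$ be the parity of $\dim V^P$. If $W$ is a real representation of $H\leq G$, the Mackey formula gives
\begin{equation}\label{eq:mackey}
d_{\Ind_H^GW}(P)=\sum_{g\in[P\backslash G/H]}d_W(P^g\cap H).
\end{equation}
We show that the signs $\epsilon_u$ have the form $(-1)^{d_V}$, first over $S$ and then over $G$.

\subsection{$2$-groups}

\begin{definition}
A conjugation-invariant function $f$ from the subgroups of a $2$-group $S$ to $\F_2$ is \textit{admissible} if, for every $H\leq S$, the map
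\[f_H:N_S(H)\to\F_2,\qquad x\mapsto f(H\langle x\rangle)+f(H)\]
is a homomorphism.
\end{definition}

This is Yoshida's criterion for units of the Burnside ring \cite{Yo90}, so the next lemma is a form of Tornehave's theorem \cite{To84}. The division according to normal four-subgroups is taken from the algebraic proof of Yal\c{c}\i n \cite{Ya05}; see also \cite{Bo07}.

\begin{lemma}\label{lem:tornehave}
Every admissible function on a $2$-group $S$ equals $d_W$ for some real representation $W$ of $S$.
\end{lemma}

\begin{proof}
We induct on $|S|$. For $|S|\leq2$, sums of trivial and sign representations give all functions, so let $|S|\geq4$. If $1\neq N\trianglelefteq T\leq S$, then $H\mapsto f(HN)$ is admissible on $T$ and is inflated from an admissible function on $T/N$. By induction, it is realized by a representation of $T$.

Choose a central involution $z$, inside a normal Klein four-subgroup if $S$ has one. After subtracting $H\mapsto f(H\langle z\rangle)$, we may assume that $f$ vanishes on all subgroups containing $z$. Then $f(H)=f_H(z)$ for every $H$.

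\textit{Suppose that $\langle z,a\rangle$ is a normal four-subgroup.} The conjugates of $a$ lie in $\{a,az\}$, so $T=C_S(a)$ has index at most $2$. For $H\leq T$,
\begin{equation}\label{eq:four}
f(H)=f_H(a)+f_H(az)=f(H\langle a\rangle)+f(H\langle az\rangle).
\end{equation}
If $T=S$, both terms on the right are realized, and we are done. Otherwise, let $W'$ realize $H\mapsto f(H\langle a\rangle)$ on $T$, and put $W=\Ind_T^SW'$. By \eqref{eq:mackey} and \eqref{eq:four}, $d_W(H)=f(H)$ for $H\leq T$. For $H\not\leq T$, put $K=H\cap T$ and pick $x\in H\setminus K$. Both $x$ and $a$ normalize $K$. Since $z=[x,a]$, we have $f(K)=f_K(z)=0$. Since $(xa)^2=x^2z$ and $x^2\in K$, the group $K\langle xa\rangle$ contains $z$, so $f_K(xa)=0$. Therefore
\[f(H)=f_K(x)=f_K(a)=f(K\langle a\rangle)=d_W(H).\]

\textit{Suppose that there is no normal four-subgroup.} Then $S$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Go68}. So $z$ lies in a cyclic subgroup $A$ of order at least $4$ and index at most $2$. As $z$ is a square, $f(1)=f_1(z)=0$. Every other subgroup avoiding $z$ is generated by an involution outside $A$. The homomorphism $f_1:x\mapsto f(\langle x\rangle)$ vanishes on $A$, so either $f=0$, or $f_1=1$ on all of $S\setminus A\neq\emptyset$. In the latter case $S\setminus A$ consists of involutions, so $S$ is dihedral, and its natural representation on the plane realizes $f$.
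\end{proof}

\subsection{Arbitrary finite groups}

\begin{theorem}\label{thm:two}
For every finite group $G$, the map $\Lambda:\calE_{\F_2}(G)\to O(T(\F_2G))$ is surjective.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the finite $\F_2$-space of conjugation-invariant functions $f:s_2(G)\to\F_2$ whose restriction to the subgroups of $S$ equals $d_W$ for some real representation $W$ of $S$. Define a linear map $\Theta$ on $\mathcal U$ by
\[(\Theta f)(P)=\sum_{g\in[P\backslash G/S]}f(P^g\cap S).\]
By \eqref{eq:mackey}, $\Theta f=d_{\Ind_S^GW}$. In particular, $\Theta(\mathcal U)\subseteq\mathcal U$.

Let $f\neq0$, and take $P$ of least order with $f(P)=1$. The nonzero terms of the sum are those with $P^g\leq S$. They correspond to the fixed points of $P$ on $G/S$, and there is an odd number of these. So $(\Theta f)(P)=1$. Thus $\Theta$ is injective, hence surjective, and every element of $\mathcal U$ equals $d_V$ for a real representation $V$ of $G$.

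Now let $u\in O(T(\F_2G))$ and write $\epsilon_u=(-1)^f$. By Proposition \ref{prop:units}(b) and Lemma \ref{lem:tornehave}, $f\in\mathcal U$, so $f=d_V$ for some $V$. Triangulate the unit sphere of $V$ equivariantly, so that the stabilizer of each simplex fixes it pointwise. (For example, barycentrically subdivide the boundary of a $G$-invariant convex polytope around $0$.) Let $C$ be the augmented simplicial chain complex over $\F_2$, with the empty simplex in degree $0$.

The terms of $C$ are permutation modules. By (B1), $C(P)$ is the corresponding complex for the unit sphere of $V^P$, so its homology is $\F_2$, in degree $\dim V^P$. Hence $C$ is endotrivial by Proposition \ref{prop:complexes}(a), and $\epsilon_{\Lambda(C)}=\epsilon_u$. Since $\F_2^\times$ is trivial, Proposition \ref{prop:units}(a) gives $\Lambda(C)=u$.
\end{proof}

\section{Surjectivity of the Lefschetz homomorphism: odd primes}\label{sec:odd}

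In this section $p$ is odd, and $k$ is any field of characteristic $p$. The units $\pm[k_\omega]$ are the images of $k_\omega[0]$ and $k_\omega[1]$. For $p$-nilpotent groups there are no others, as observed in \cite{BC23,MM25}.

\begin{theorem}
If $G$ is $p$-nilpotent, then $\Lambda$ is surjective.
\end{theorem}

\begin{proof}
Let $u$ be an orthogonal unit and put $\omega=\varphi_{u,1}$. A $p'$-element $x\in N_G(P)$ centralizes $P$, because $[x,P]\leq P\cap O_{p'}(G)=1$. By Proposition \ref{prop:units}(c), $\epsilon_u$ is constant and each $\varphi_{u,P}$ is the restriction of $\omega$. So $u=\pm[k_\omega]$.
\end{proof}

\subsection{Cyclic Sylow $p$-subgroups}

Assume that $S=\langle s\rangle$ is cyclic.

\begin{construction}\label{con:graph}
Let $1\neq Q\leq S$, and let $P$ be the subgroup of index $p$ in $Q$. Let $\theta_Q:N_G(Q)\to\Aut(Q/P)=\F_p^\times$ be the conjugation action. Put $X=G/P$, and regard $X\times X$ as the edge set of the complete directed graph on $X$, loops included. Let $K$ be its space of cycles, that is, the kernel of $\partial:(x,y)\mapsto y-x$. Define
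\[D_Q=\big(K\hookrightarrow k[X\times X]\xrightarrow{\ \partial\ }k[X]\big),\]
in degrees $2,1,0$.
\end{construction}

The module $K$ is a second relative syzygy of $k$, in the spirit of Alperin \cite{Al01}. The complexes $k[G/P]\to k$ attached to first syzygies are used in \cite{M25}, but they are not endotrivial when $p$ is odd.

\begin{lemma}\label{lem:graph}
The complex $D=D_Q$ is endotrivial. For $R\leq P$ we have $h_D(R)=0$ and $\calH_D(R)=1$. For $Q\leq R\leq S$ we have $h_D(R)=2$. Moreover, $\calH_D(Q)=\theta_Q$.
\end{lemma}

\begin{proof}
The stabilizer in $S$ of a point of $X$ has order at most $|P|$, so it lies in $P$. Hence there is an $S$-map $\pi$ from $X$ to $Y=S/P\subseteq X$. Let $\Gamma$ be the subgraph with edges $(y,sy)$ for $y\in Y$ and $(\pi(x),x)$ for $x\in X\setminus Y$. It is $S$-stable, contains every vertex, and is a polygon with pendant edges attached. The polygon has odd length, so any two vertices are joined by a unique shortest undirected path in $\Gamma$.

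Let $c\in K$ be the sum of the edges of the polygon. For each edge $e$ outside $\Gamma$, let $c_e\in K$ be the cycle that traverses $e$ and returns along the shortest path in $\Gamma$. Subtracting multiples of the $c_e$ from any cycle leaves a cycle in $\Gamma$, that is, a multiple of $c$. So $c$ and the $c_e$ form a basis of $K$. Since $sc=c$ and $sc_e=c_{se}$, this basis is $S$-stable, and therefore $K$ is a $p$-permutation module.

If $Q\leq R\leq S$, then $X^R$ is empty, so $D(R)$ is the line $kc$ in degree $2$. If $R\leq P$, then $\Gamma^R$ is the same polygon with pendant edges reaching the rest of $X^R$. The $R$-fixed members of our basis are then the analogous basis for the complete graph on $X^R$. By (B1), the augmented complex
\begin{equation}\label{eq:exact}
0\to K(R)\to k[X^R\times X^R]\to k[X^R]\to k\to0
\end{equation}
is exact. So the homology of $D(R)$ is the trivial module in degree $0$, and $D$ is endotrivial by Proposition \ref{prop:complexes}(a).

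Finally, take $R=P$ in \eqref{eq:exact}. This is a sequence of modules for $N_G(Q)\leq N_G(P)$, and its two middle terms are free over the group $Q/P$ of order $p$. Dimension shifting gives $N_G(Q)$-isomorphisms
\[K(Q)\cong\hat H^0(Q/P,K(P))\cong\hat H^{-2}(Q/P,k)=H_1(Q/P,k)\cong(Q/P)\otimes_\Z k.\]
Thus $\calH_D(Q)=\theta_Q$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
If $G$ has cyclic Sylow $p$-subgroups, then $\Lambda$ is surjective.
\end{theorem}

\begin{proof}
Let $u$ be an orthogonal unit. After multiplying by some $\pm[k_\omega]$, we may assume that $\epsilon_u=1$ and $\varphi_{u,1}=1$. For any such unit and any $1\neq Q\leq S$, the character $\varphi_{u,Q}$ is a power of $\theta_Q$. Indeed, it is trivial on $C_G(Q)$ by Proposition \ref{prop:units}(c), and $\ker(\theta_Q)/C_G(Q)$ is a $p$-group. So it factors through the cyclic group $\theta_Q(N_G(Q))\leq k^\times$, and every homomorphism from this group to $k^\times$ is a power of the inclusion.

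Now run through the nontrivial subgroups $Q\leq S$ in increasing order. At each step, multiply $u$ by a power of $\Lambda(D_Q)$ that makes $\varphi_{u,Q}$ trivial. By Lemma \ref{lem:graph} this is possible, and it changes neither $\epsilon_u$ nor $\varphi_{u,R}$ for $R<Q$. At the end $u=1$, by Proposition \ref{prop:units}(a).
\end{proof}

\subsection{Groups of higher $p$-rank}

Our example is the linearization of a unit of the Burnside ring. Units of Burnside rings that do not come from real representations were studied by Matsuda \cite{Ma82}.

\begin{theorem}\label{thm:counter}
Let $G=E\rtimes\langle t\rangle$, where $E=(\Z/p)^2$ and the involution $t$ acts by inversion. Then
\[u=[k]-2\,[k[G/\langle t\rangle]]+[kG]\]
is an orthogonal unit outside the image of $\Lambda$. Consequently, for every $n\geq2$, the map $\Lambda$ is not surjective for $G\times(\Z/p)^{n-2}$, whose Sylow $p$-subgroup is $(\Z/p)^n$.
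\end{theorem}

\begin{proof}
Write $u=1-2\alpha+\beta$. The element $t$ fixes exactly one point of $G/\langle t\rangle$, so counting orbits gives $\alpha^2=\alpha+\frac{p^2-1}{2}\beta$, $\alpha\beta=p^2\beta$ and $\beta^2=2p^2\beta$. Hence $uu^*=u^2=1$.

Every subgroup of $E$ is normal in $G$, so we can define a homomorphism
\[\delta:O(T(kG))\to\{\pm1\}\subseteq k^\times,\qquad\delta(v)=\prod_{P\leq E}\tr(t\mid v(P)).\]
Each factor is $\pm1$, by \eqref{eq:trace}. We have $\tr(t\mid u)=-1$, and $u(P)=[k]$ for $P\neq1$. So $\delta(u)=-1$.

Let $L$ be one of the $p+1$ subgroups of order $p$, and let $v$ be an orthogonal unit inflated from $G/L$. Then $v(P)=v(PL)$ for all $P\leq E$, so
\[\delta(v)=\tr(t\mid v(L))^2\,\tr(t\mid v(E))^{p+1}=1.\]
It therefore suffices to show that $\calE_k(G)$ is generated by endotrivial complexes inflated from the groups $G/L$.

Apply Construction \ref{con:graph} to $G/L$, and let $I_L$ be the inflation of $D_{E/L}[-2]$. Its h-marks are $-2$ at $1$ and $L$, and $0$ elsewhere. Let $C$ be any endotrivial complex. Its h-marks all have the same parity, by Proposition \ref{prop:units}(c). So after shifting $C$ and tensoring it with powers of the $I_L$, we may assume that $h_C(P)=0$ for all $P\neq1$. Then $C\simeq k_\omega[0]$, by Proposition \ref{prop:complexes}(c). Both $k_\omega[0]$ and $k[1]$ are inflated from $G/E$, so the claim follows.

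Finally, if a complex lifted the inflation of $u$ to $G\times(\Z/p)^{n-2}$, then its restriction to $G$ would lift $u$.
\end{proof}

\begin{remark}\label{rmk:gap}
The proof of \cite[Proposition 5.9]{MM25}, in the arXiv version, uses the normalizer of a Sylow subgroup $S=\langle a,b\rangle$ of the symmetric group of degree $2p$, where $a$ and $b$ are disjoint $p$-cycles. It relies on the tuple with $\chi_P=1$ for $P\neq S$, and with $\chi_S$ the sign character whose kernel is the normalizer of $\langle a\rangle$. This tuple does not satisfy the identity in (B3). Indeed, let $\sigma$ be an involution exchanging $a$ and $b$, and take $P=\langle ab^{-1}\rangle$ and $x=ab\sigma$. Then $x$ normalizes $P$ and $P\langle x_p\rangle=S$, but $\chi_P(x)=1$ and $\chi_S(x)=-1$. Theorem \ref{thm:counter} shows that the existence statement is nevertheless correct.
\end{remark}

\section{The kernel of the Lefschetz homomorphism}\label{sec:kernel}

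The same tools give the two kernel descriptions in \cite[Section 6]{MM25}. By Proposition \ref{prop:units}(a), $\Lambda(C)=1$ exactly when $h_C$ is even-valued and every $\calH_C(P)$ is trivial.

\begin{theorem}
Let $C$ be an endotrivial complex with $\calH_C(1)=1$ and $h_C$ even-valued.
\begin{enumerate}
\item If $p=2$, then $\Lambda(C)=1$.
\item Let $p$ be odd and $S$ cyclic, and put $m=[N_G(S):C_G(S)]$. Then $\Lambda(C)=1$ if and only if $h_C(P)\equiv h_C(1)\pmod{2m}$ for all $P\leq S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $C'$ be obtained from $C$ by extending scalars along the Frobenius map of $k$. Then $C'\otimes_kC^*$ has zero h-marks, and its character at $P$ is $\calH_C(P)^2\calH_C(P)^{-1}=\calH_C(P)$. By Proposition \ref{prop:complexes}(b), each $\calH_C(P)$ is a restriction of $\calH_C(1)=1$.

(b) For $1\neq Q\leq S$, put $2a_Q=h_C(Q)-h_C(Q^p)$. Comparing h-marks and using Proposition \ref{prop:complexes}(b), we see that $C$ is homotopy equivalent to a shift of $\bigotimes_QD_Q^{\otimes a_Q}$. For $1\neq R\leq S$, the Frattini argument gives $N_G(R)=C_G(R)N_G(S)$, so $\theta_R$ has order $m$. Each $\calH_{D_Q}(R)$ is a power of $\theta_R$, by the proof of Theorem \ref{thm:cyclic}. So if $m$ divides every $a_Q$, then every $\calH_C(R)$ is trivial. Otherwise, the smallest $Q$ with $m\nmid a_Q$ has $\calH_C(Q)=\theta_Q^{a_Q}\neq1$.
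\end{proof}

\end{document}
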